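\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}

\title{Integrable systems whose spectral curve is a graph\\
over a Riemann surface of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takasaki proposed to extend separation of variables for the open Toda molecule to higher genus by the two-form $\Omega=\sum_{B(Q)=0}d\log A(Q)\wedge\omega(Q)$, with $A$ and $B$ moving in one linear system. We show that this form is always degenerate. We then allow any two linear systems of equal dimension and any meromorphic differential $\omega$, and determine exactly when $\Omega$ is generically symplectic. This gives integrable systems on every compact Riemann surface. For holomorphic $\omega$ we find their degeneracy locus, equations of motion and periods. In genus $g\ge2$ and degree $N\ge2g+1$, the very general Liouville manifold is a Cousin group $\CC^{N-g}/\ZZ^{N-1}$.
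\end{abstract}

\section{Introduction}

The open Toda molecule owes much of its simplicity to a pair of polynomials $A$ and $B$. The values of $B$ at the roots of $A$ linearize the motion \cite{Mo}. The values of $A$ at the roots of $B$ give separation of variables (SOV) in the sense of Sklyanin \cite{Sk}. The symplectic form is the one found by Atiyah and Hitchin for monopoles \cite{AH,FG}. Takasaki and Takebe \cite{TT} carried this picture to a cylinder and a torus. It has also been developed for other differentials on the sphere \cite{FG,Va}, and for other simple groups in the theory of zastava spaces \cite{FKMM,FMP}. The base curve of all these symplectic structures has genus zero or one.

This article is concerned with higher genus. The closest earlier work, and the only treatment of this problem known to us, is the proposal of Takasaki \cite[Section 6.3]{Ta}. He takes $A$ and $B$ in one complete linear system of degree $N$, obtains two expressions for a closed two-form $\Omega$ on the $(2N-2g)$-dimensional space of pairs, and states without proof that $\Omega$ is symplectic. Two other known constructions should be distinguished from this one. Interpolation through freely moving points gives commuting Hamiltonians in great generality \cite{BT,ER}, but here the zeroes of $B$ are constrained, and nondegeneracy is the whole difficulty. Krichever's chains on algebraic curves \cite{Kr} use matrix Lax operators, whose spectral curves are coverings with several sheets.

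We first observe that Takasaki's form is degenerate at every point (Section 3). We then prove the following.
\begin{enumerate}
\item For any two linear systems of equal dimension and any nonzero meromorphic differential, after a common covering has been divided out, $\Omega$ defines an integrable system apart from two explicit families of exceptions (Theorem 1). In particular, Takasaki's $N-g$ commuting flows exist on every curve of positive genus once $A$ and $B$ are sections of \emph{non-isomorphic} line bundles of degree $N\ge2g+1$.
\item For a holomorphic differential, we find the hypersurface where $\Omega$ degenerates. It is never empty if $g\ge2$. For complete nonspecial linear systems it is given by a determinant of size $2g-2$, which also yields the equations of motion (Theorems 2 and 3).
\item The angle variables are sums of logarithms. We compute their periods, complete the flows, and determine when the solutions are meromorphic in time (Theorem 4).
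\item Takasaki's original form descends to a Grassmannian and gives there an integrable system with $N-g-1$ degrees of freedom (Section 7).
\end{enumerate}

\section{Separation of variables on a Riemann surface}

\subsection{Phase space and two-form}

Let $C$ be a compact connected Riemann surface of genus $g$, with canonical bundle $K$ and a meromorphic differential $\omega\ne0$. Let $L,M$ be line bundles of degrees $m,n$, and let
\[
 V\subset H^0(C,L),\qquad W\subset H^0(C,M),\qquad \dim V=\dim W=r+1\ge2,
\]
be subspaces without base points. They define maps $v:C\to\PP V^*$ and $w:C\to\PP W^*$. We write $V=W$ if an isomorphism $L\cong M$ carries $V$ to $W$. The word ``generic'' means outside a proper algebraic subset, and ``very general'' means outside countably many such subsets.

Fix a basis $f_0,\dots,f_r$ of $V$, and let $V_0$ be the span of $f_1,\dots,f_r$. A point of the phase space $\CC^r\times\PP W$ is a pair
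\begin{equation}
 A=f_0+\sum_{\ell=1}^rE_\ell f_\ell,\qquad [B]\in\PP W .
\end{equation}
The spectral curve is the graph $z=A(P)$ in the total space of $L$. We denote the zeroes of $A$ by $P_1,\dots,P_m$ and those of $B$ by $Q_1,\dots,Q_n$. The separation variables are $Q_k$ and $z_k=A(Q_k)$.

For a generic pair, all these zeroes are simple and avoid the zeroes and poles of $\omega$. They are then local holomorphic functions of the pair, and we write $\omega(P_j)$, $\omega(Q_k)$ for the pull-backs of $\omega$. Following \cite{TT,Ta}, we consider the closed rational two-form
\begin{equation}\label{Omega}
 \Omega=\sum_{k=1}^n d\log A(Q_k)\wedge\omega(Q_k)
 =\sum_{k,\ell}\frac{f_\ell(Q_k)}{A(Q_k)}\,dE_\ell\wedge\omega(Q_k).
\end{equation}
The second expression shows that no trivialization of $L$ is involved.

Tangent vectors to the two factors are $a\in V_0$ and $b\in W/\CC B$. Differentiation of $A(P_j)=0$ and $B(Q_k)=0$ gives
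\begin{equation}\label{move}
 \omega(P_j)(a)=-\Res_{P_j}\frac{a\,\omega}{A},\qquad
 \omega(Q_k)(b)=-\Res_{Q_k}\frac{b\,\omega}{B}.
\end{equation}
At a generic pair these are nonzero multiples of the evaluations $a(P_j)$ and $b(Q_k)$. Since $\Omega$ has only mixed components, its rank is twice that of the pairing
\begin{equation}\label{pair}
 \langle a,b\rangle=\Omega(a,b)=\sum_{k=1}^n\frac{a(Q_k)}{A(Q_k)}\,\omega(Q_k)(b).
\end{equation}

\subsection{Action-angle variables}

As in \cite{TT}, define locally
\[
 S=\sum_k\int^{Q_k}(\log A)\,\omega,\qquad
 \phi_\ell=\frac{\partial S}{\partial E_\ell}=\sum_k\int^{Q_k}\frac{f_\ell}{A}\,\omega .
\]
The exterior derivative of $dS=\sum_k\log A(Q_k)\,\omega(Q_k)+\sum_\ell\phi_\ell\,dE_\ell$ gives
\begin{equation}
 \Omega=\sum_{\ell=1}^r dE_\ell\wedge d\phi_\ell .
\end{equation}
Wherever $\Omega$ is nondegenerate, $(E,\phi)$ are therefore Darboux coordinates, and $E_1,\dots,E_r$ form an integrable system with the separated equations $z_k=A(Q_k)$. What has to be decided is whether such points exist.

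\subsection{Primitive pairs}

We call $(V,W)$ \emph{primitive} if the map $(v,w)$ is birational onto its image. In general, let $\pi:C\to C'$ be the map to the normalization of this image. Both linear systems come from $C'$, and summation of (\ref{Omega}) over the fibers of $\pi$ shows that $\Omega$ is the form attached to $C'$ and the trace $\pi_*\omega$. If this trace vanishes, then $\Omega=0$. So nothing is lost by studying primitive pairs only.

\begin{lemma}\label{distinct}
Let $(V,W)$ be primitive. For generic $B$ the points $v(Q_k)$ are distinct. For generic $A$ the points $w(P_j)$ are distinct.
\end{lemma}

To see this, suppose that $v(Q_i)=v(Q_k)$ with $i\ne k$ on an open set of $B$. Differentiation shows that $\omega(Q_i)$ and $\omega(Q_k)$ are proportional. By (\ref{move}), this means $w(Q_i)=w(Q_k)$. Since $Q_i$ is not constant, this contradicts primitivity. The second assertion follows in the same way.

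\section{If the two linear systems coincide}

Consider the one-form
\[
 \tau=\sum_{k=1}^n\omega(Q_k)
\]
on $\PP W$. If $\omega$ is holomorphic, then $\tau=0$ by (\ref{move}) and the residue theorem. Whenever $\tau=0$, the form $\Omega$ does not depend on the normalization of $A$.

Suppose that $V=W$ and $\tau=0$. Formula (\ref{pair}) makes sense for all $a\in V$, and
\begin{equation}\label{null}
 \langle A,b\rangle=\tau(b)=0,\qquad \langle B,b\rangle=0 .
\end{equation}
The plane spanned by $A$ and $B$ contains a nonzero vector of $V_0$. Hence $\Omega^r$ vanishes identically. The geometric reason is that the substitution $A\mapsto A+tB$ changes none of the separation variables.

This applies to the choice $V=W=\mathcal L(R_1+\dots+R_N)$ with holomorphic $\omega$ made in \cite{Ta}. Moreover, the differential of a nonconstant function of $[A]$ does not annihilate the direction $B$ at a generic pair. The functions proposed there as Hamiltonians thus have no Hamiltonian vector fields.

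\section{When the two-form is symplectic}

\subsection{Classification}

There is one more source of degeneracy. Let $\Gamma\subset\CC$ be a nonzero discrete subgroup. Let $\sigma_\Gamma(u)$ be the Weierstrass function if $\Gamma$ has rank two, and $\sin(\pi u/p)$ if $\Gamma=p\ZZ$. For $c\in\CC$, the products
\begin{equation}\label{theta}
 \prod_{j=0}^r\sigma_\Gamma(\lambda-\alpha_j),\qquad \alpha_0+\dots+\alpha_r=c,
\end{equation}
span a space $\calT(\Gamma,c)$ of dimension $r+1$. We regard it as a linear system on the smooth completion of $\CC/\Gamma$, or on a finite covering of it.

\begin{theorem}
Let $(V,W)$ be primitive and let $\omega\ne0$ be any meromorphic differential. Then $\Omega$ has generic rank $2r$, so that $E_1,\dots,E_r$ form an integrable system, except in the following cases.
\begin{enumerate}
\item[(a)] $V=W$ and $\tau=0$.
\item[(b)] $r\ge2$, and there are distinct commensurable discrete subgroups $\Gamma_V,\Gamma_W\subset\CC$ and a number $c$ such that $C$ is the completion of $\CC/(\Gamma_V\cap\Gamma_W)$ and
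\[
 \omega=d\lambda,\qquad V=\calT(\Gamma_V,c),\qquad W=\calT(\Gamma_W,c).
\]
\end{enumerate}
In both cases the generic rank is exactly $2r-2$.
\end{theorem}

We call these two cases \emph{exceptional}. Case (b) requires $g\le1$. For $g\ge2$ and holomorphic $\omega$, the condition for integrability is therefore just $V\ne W$. No assumption is made on the degrees, on the moduli of $C$, or on the zeroes of $\omega$.

The proof fills the rest of this section. We examine the leading pole of $\Omega$ near pairs with $r$ prescribed common zeroes. If this pole is degenerate, the common zeroes satisfy an addition theorem, and such addition theorems can be classified.

\subsection{Pairs with many common zeroes}

For generic $x=(x_1,\dots,x_r)\in C^r$ there are unique points $[A_x]\in\PP V$ and $[B_x]\in\PP W$ that vanish at $x_1,\dots,x_r$. The maps $x\mapsto[A_x]$ and $x\mapsto[B_x]$ have finite fibers, hence are dominant. Choose a small ball $U\subset C^r$ that both maps embed openly into the generic locus, and normalize $A_x\in f_0+V_0$. We thereby identify
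\[
 T_xU\cong V_0\cong W/\CC B_x .
\]
After shrinking $U$, a zero of $A_x$ and a zero of $B_x$ agree either everywhere on $U$ or nowhere. Let $x_1,\dots,x_\kappa$, with $\kappa\ge r$, be all the common zeroes, and put
\[
 \theta_i=\omega(x_i),\qquad \vartheta=\theta_1+\dots+\theta_\kappa .
\]
By Lemma \ref{distinct}, the points $v(x_i)$ are distinct, and so are the points $w(x_i)$. In particular $\kappa=1$ if $r=1$.

For $r\ge2$, the general position theorem \cite[Ch.~III, \S1]{ACGH} says that any $r$ points of a generic hyperplane section of an irreducible nondegenerate curve in $\PP^r$ are linearly independent. Applying it to $v(C)$ and using (\ref{move}), we find that \emph{any $r$ of the forms $\theta_i$ are linearly independent}. This is also true for $r=1$.

Take $h\in V_0$ with $\theta_i(h)\ne0$ for all $i$, and evaluate (\ref{pair}) at $A=A_x+\epsilon h$, $B=B_x$. Only the common zeroes contribute a pole in $\epsilon$, and $a(x_i)/h(x_i)=\theta_i(a)/\theta_i(h)$. Therefore
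\begin{equation}\label{q}
 \lim_{\epsilon\to0}\epsilon\langle a,b\rangle
 =q_h(a,b):=\sum_{i=1}^\kappa\frac{\theta_i(a)\theta_i(b)}{\theta_i(h)} .
\end{equation}
The generic rank of $\Omega$ is at least twice the rank of any $q_h$.

Let $e_1,\dots,e_r$ be the basis dual to $\theta_1,\dots,\theta_r$, and choose $h=e_r+\delta(e_1+\dots+e_{r-1})$ with small $\delta\neq0$. By general position, $\theta_i(e_r)\ne0$ for all $i\ge r$. The matrix of $q_h$ is thus
\[
 \delta^{-1}\operatorname{diag}(1,\dots,1,0)+O(1),
\]
and its last diagonal entry tends to $\sum_{i\ge r}\theta_i(e_r)=\vartheta(e_r)$. Hence $q_h$ has rank at least $r-1$, and
\[
 \lim_{\delta\to0}\delta^{r-1}\det q_h=\vartheta(e_r).
\]
Any $e_i$ can take the place of $e_r$. We conclude that the generic rank of $\Omega$ is always at least $2r-2$, and equals $2r$ unless
\begin{equation}\label{abel}
 \omega(x_1)+\dots+\omega(x_\kappa)=0\quad\text{on }U .
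\end{equation}
Assume (\ref{abel}) in the next two subsections. Then $\kappa\ge r+1$, and so $r\ge2$.

\subsection{The case $\kappa\ge r+2$}

Each level set of each function $x_i$ is a piece of a hyperplane both in $\PP V$ and in $\PP W$. It is known that a web of $r+2$ foliations in general position has at most one linearization up to projective maps \cite{Pi}. We include the short computation.

Affine charts of $\PP V$ and $\PP W$ give two flat connections on $U$. Their difference is a symmetric tensor $J$. The level sets are totally geodesic for both connections, so $\theta_i(J(\xi,\xi))$ vanishes whenever $\theta_i(\xi)$ does. At a given point we can thus write
\[
 \theta_i(J(\xi,\xi))=\theta_i(\xi)\mu_i(\xi)
\]
with linear forms $\mu_i$. Put $\nu_i=\mu_i-\mu_{r+1}$. For this computation, rescale the $\theta_i$ so that
\[
 \theta_{r+1}=\sum_{i\le r}\theta_i,\qquad \theta_{r+2}=\sum_{i\le r}s_i\theta_i .
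\]
By general position the $s_i$ are nonzero and distinct. The first relation gives $\sum_{i\le r}\theta_i\nu_i=0$, so $\nu_i=\sum_{k\le r} t_{ik}\theta_k$ for $i\le r$, with a skew matrix $(t_{ik})$. The second gives
\[
 \theta_{r+2}\,\nu_{r+2}=\sum_{i<k\le r}(s_i-s_k)\,t_{ik}\,\theta_i\theta_k .
\]
No square $\theta_i^2$ occurs on the right. This forces $\nu_{r+2}=0$, and then $t_{ik}=0$. Consequently $J(\xi,\xi)=\mu_{r+1}(\xi)\,\xi$.

The two connections thus have the same unparametrized geodesics. The map $[A_x]\mapsto[B_x]$ takes pieces of lines to lines, and since $r\ge2$ it is induced by a linear isomorphism $V\to W$. This isomorphism matches the sections vanishing at $x_1$, for $x_1$ in an open subset of $C$. It therefore identifies $v$ with $w$, that is, $V=W$. Now $A_x$ and $B_x$ have all their zeroes in common, and (\ref{abel}) says $\tau=0$. This is case (a).

\subsection{The case $\kappa=r+1$}

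We use the converse of Abel's theorem, due to Lie, Darboux and Griffiths, in the following form (\cite{Gr}, \cite[Chs.~3 and 4]{PP}).
\begin{quote}
Let $\kappa$ germs of smooth curves in $\PP^r$, $r\ge2$, meet a hyperplane transversally at distinct points, and let each carry a nonzero holomorphic one-form. Suppose that the pull-backs of these forms to the space of nearby hyperplanes add up to zero. Then the germs lie on an algebraic curve of degree $\kappa$, and the forms are restrictions of a section of its dualizing sheaf.
\end{quote}
Apply this to the germs of $v(C)$ given by $x_1,\dots,x_{r+1}$. The resulting curve contains $v(C)$, whose degree is at least $r+1$. So $v(C)$ has degree $r+1$, and $\omega$ is the pull-back of a nonzero section of its dualizing sheaf.

By Castelnuovo's bound, $v(C)$ has arithmetic genus one. It is thus an elliptic curve, or a rational curve with one node or one cusp, embedded by a complete linear system. Its smooth part is a group $\CC/\Gamma_V$, with $\Gamma_V$ of rank two, one or zero, on which the section just found is $d\lambda$. A divisor of $r+1$ smooth points is a hyperplane section exactly when its sum has a certain fixed value. The same statements hold for $w(C)$, with a subgroup $\Gamma_W$.

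Let $C^\circ$ be the complement of the poles of $\omega$. It is the inverse image of the smooth part under both $v$ and $w$. Fix $P_0\in C^\circ$, take $v(P_0)$ and $w(P_0)$ as origins, and put $\lambda(P)=\int_{P_0}^P\omega$. Then
\[
 v(P)=\lambda(P)\bmod\Gamma_V,\qquad w(P)=\lambda(P)\bmod\Gamma_W .
\]
The algebraic curve $(v,w)(C)$ contains a germ of the subgroup $\{(\lambda,\lambda)\mid\lambda\in\CC\}$, hence the whole subgroup. Its two projections are finite, so $\Gamma=\Gamma_V\cap\Gamma_W$ has finite index in $\Gamma_V$ and in $\Gamma_W$.

The map $\lambda:C^\circ\to\CC/\Gamma$ is proper because $v$ factors through it, and has degree one by primitivity. It is therefore an isomorphism. The single number $c=\sum_{i\le r+1}\lambda(x_i)$ represents the fixed sum for both curves. If $\Gamma_V=\Gamma_W$, then $V=W$ and we are in case (a) as before. Otherwise we are in case (b).

\subsection{Degeneracy in the exceptional cases}

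Case (a) was treated in Section 3. In case (b), put $\Gamma=\Gamma_V\cap\Gamma_W$ and $\Gamma_+=\Gamma_V+\Gamma_W$. The zeroes of $B$ are the points $\beta_i+\gamma$, where $\beta_0+\dots+\beta_r=c$ and $\gamma$ runs over representatives of $\Gamma_W/\Gamma\cong\Gamma_+/\Gamma_V$. In particular $\tau=0$, and we may take $A$ in the form (\ref{theta}). With $\zeta=\sigma'/\sigma$ we obtain
\begin{equation}\label{zeta}
 \Omega=-\sum_{i,j}\sum_\gamma\zeta_{\Gamma_V}(\beta_i-\alpha_j+\gamma)\,d\alpha_j\wedge d\beta_i .
\end{equation}
The function $\sum_\gamma\zeta_{\Gamma_V}(u+\gamma)-\zeta_{\Gamma_+}(u)$ is entire with bounded derivative, hence affine. An affine function contributes nothing to (\ref{zeta}), because $\sum d\alpha_j=\sum d\beta_i=0$.

In the coordinates $\alpha,\beta$, the form $\Omega$ thus agrees with the form attached to $V=W=\calT(\Gamma_+,c)$, which is degenerate by Section 3. Together with the lower bound $2r-2$, this proves Theorem 1.

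\section{Example: holomorphic differentials}

Throughout this section, $\omega\ne0$ is holomorphic and $(V,W)$ is primitive and not exceptional.

\subsection{Resultant and degeneracy locus}

Let $X\subset\PP V\times\PP W$ be the set of pairs without a common zero. The residue argument of \cite{TT,Ta} gives
\begin{equation}\label{res}
 \langle a,b\rangle=-\sum_{B(Q)=0}\Res_{Q}\frac{ab\,\omega}{AB}
 =\sum_{A(P)=0}\Res_{P}\frac{ab\,\omega}{AB},
\end{equation}
or, equivalently,
\begin{equation}\label{dual}
 \Omega=\sum_{j=1}^m d\log B(P_j)\wedge\omega(P_j).
\end{equation}
Written as a contour integral, (\ref{res}) shows that $\Omega$ is holomorphic on all of $X$, including pairs with multiple zeroes. These facts hold for any two linear systems without base points.

The complement of $X$ is the image of a $\PP^{r-1}\times\PP^{r-1}$-bundle over $C$, and is an irreducible hypersurface. Let $\calR(A,B)$ be its irreducible equation, the resultant. Let $\mathrm{vol}$ be the nowhere vanishing top form on $\PP V\times\PP W$ with values in $\mathcal O(r+1,r+1)$.

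\begin{theorem}
There is a nonzero polynomial $\Delta(A,B)$ of bidegree $(n-r-1,\,m-r-1)$ such that
\[
 \Omega^r=\frac{\Delta(A,B)}{\calR(A,B)}\,\mathrm{vol}.
\]
The form $\Omega$ is symplectic on the whole of $X$ if and only if $m=n=r+1$, and this forces $g=1$.
\end{theorem}

For generic $B$ the polynomial $\calR(\,\cdot\,,B)$ has no multiple factor. By Lemma \ref{distinct} it is therefore a constant multiple of $\prod_kA(Q_k)$. Exchanging $A$ and $B$, we see that $\calR$ has bidegree $(n,m)$.

For fixed $B$, the matrix of (\ref{pair}) is a sum of constant matrices of rank one divided by the factors $A(Q_k)$. By the Cauchy--Binet formula its determinant has at most simple poles along these factors. Hence $\calR\,\Omega^r/\mathrm{vol}$ is a holomorphic section of $\mathcal O(n-r-1,m-r-1)$. It is nonzero by Theorem 1. Since $\calR$ is irreducible and of higher degree, $\Delta$ has a zero in $X$ unless it is constant, that is, unless $m=n=r+1$.

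Finally, if $m=n=r+1$ and $g\ge2$, then $L$ and $M$ are special, and Clifford's theorem gives $r=1$. Both systems are then the unique hyperelliptic pencil, contrary to primitivity. This proves Theorem 2.

\subsection{Equations of motion}

In this subsection, let $V=H^0(L)$ and $W=H^0(M)$, where $L\not\cong M$ are nonspecial of degree $N$. Then $r=N-g$, and $\Delta$ has bidegree $(g-1,g-1)$ for every $N$.

Choose a basis $\omega,\eta_1,\dots,\eta_{g-1}$ of $H^0(K)$ and a basis $\xi_1,\dots,\xi_{g-1}$ of $H^0(KML^{-1})$. Define sections of $KM$ and a square matrix by
\[
 F_i=\eta_iB,\qquad F_{g-1+i}=\xi_iA,\qquad D=\bigl(F_i(Z_k)\bigr)_{k,i=1}^{2g-2},
\]
where $Z_1,\dots,Z_{2g-2}$ are the zeroes of $\omega$. At a multiple zero, repeated values are replaced by successive derivatives.

As Hamiltonians we take the generating functions $H=\log(A(p)/A(q))$, where $p\ne q$ are fixed points at which $\omega$ and $A$ do not vanish. Their differentials span the cotangent space of $\PP V$. Let $\eta_0$ be a differential of the third kind with residues $-1$ at $p$ and $1$ at $q$. Since $H^1(KML^{-1})=0$, there is $\xi_0\in H^0(KML^{-1}(p+q))$ such that $F_0=\eta_0B+\xi_0A$ has no poles. The Hamiltonian vector field $X_H$ is defined by $\Omega(\,\cdot\,,X_H)=dH$.

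\begin{theorem}
At every point of $X$, the corank of $\Omega$ is twice that of $D$. Where $\det D\ne0$, the flow of $H$ is given by $\dot A=0$ and
\begin{equation}\label{flow}
 \dot B=\frac{1}{\omega\det D}
 \begin{vmatrix}
 F_0&F_1&\cdots&F_{2g-2}\\
 F_0(Z_1)&F_1(Z_1)&\cdots&F_{2g-2}(Z_1)\\
 \vdots&\vdots&&\vdots\\
 F_0(Z_{2g-2})&F_1(Z_{2g-2})&\cdots&F_{2g-2}(Z_{2g-2})
 \end{vmatrix}
 \pmod{\CC B}.
\end{equation}
\end{theorem}

Suppose that $b\in W$ satisfies $\langle a,b\rangle=0$ for all $a\in H^0(L)$. By (\ref{res}) and Serre duality, the principal parts of $b\omega/(AB)$ at the zeroes of $A$ are those of a meromorphic section of $KL^{-1}$ with no other poles. Write this section as $\eta/A$ and the difference as $\xi/B$. Then
\begin{equation}\label{syz}
 b\,\omega=\eta B+\xi A,\qquad \eta\in H^0(K),\quad\xi\in H^0(KML^{-1}).
\end{equation}
Conversely, (\ref{syz}) turns $\langle a,b\rangle$ into the sum of all residues of $a\eta/A$, which is zero.

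The pair $(\eta,\xi)$ is determined by $b$, because $H^0(KL^{-1})=0$. A given pair arises from some $b$ exactly when $\eta B+\xi A$ vanishes on the divisor of $\omega$. The trivial vector $b=B$ corresponds to $(\omega,0)$. The null space of the pairing in $W/\CC B$ is thus isomorphic to the kernel of $D$.

Next, the large determinant in (\ref{flow}) vanishes on the divisor of $\omega$, so $\dot B\in W$. Expansion along the first row gives $\dot B\omega=\eta B+\xi A$, where $\eta-\eta_0$ and $\xi-\xi_0$ are holomorphic. Hence
\[
 \langle a,\dot B\rangle=\sum_{A(P)=0}\Res_P\frac{a\,\eta}{A}
 =\frac{a(p)}{A(p)}-\frac{a(q)}{A(q)}=dH(a).
\]
This proves Theorem 3.

\subsection{Periods and Liouville manifolds}

We drop the assumptions of Section 5.2 and suppose instead that $v$ is birational onto its image. Then $r\ge2$. Fix $B_0\in W\setminus\{0\}$. Let $\calU\subset\CC^r$ be a Zariski open set of $E$ on which the $P_j$ are simple, avoid the zeroes of $B_0\omega$, and have distinct images under $v$. Put
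\[
 \cc_j=\Bigl(\Res_{P_j}\frac{f_\ell\,\omega}{A}\Bigr)_{\ell=1}^r\in\CC^r,\qquad
 \Lambda_A=2\pi i\sum_{j=1}^m\ZZ\,\cc_j .
\]
By (\ref{move}) we have $\omega(P_j)=-\cc_j\cdot dE$. The $\cc_j$ span $\CC^r$, no two are proportional, and $\sum_j\cc_j=0$. The vector
\begin{equation}\label{psi}
 \psi=\sum_{j=1}^m\cc_j\log\frac{B(P_j)}{B_0(P_j)}\pmod{\Lambda_A}
\end{equation}
satisfies $d(\psi\cdot dE)=-\Omega$ by (\ref{dual}), that is, $\Omega=\sum_\ell dE_\ell\wedge d\psi_\ell$. The flow of any $H(E)$ is therefore
\begin{equation}\label{linear}
 \psi(t)=\psi(0)+t\,\partial H/\partial E .
\end{equation}
This extends Moser's solution to arbitrary genus, with no functions other than algebraic ones and logarithms.

\begin{theorem}
\begin{enumerate}
\item[(i)] For very general $A$, the group $\Lambda_A$ has rank $m-1$.
\item[(ii)] On the complement $\calU'$ of a proper real-analytic subset of $\calU$, the real span of $\Lambda_A$ has dimension $\min(m-1,2r)$.
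\item[(iii)] If $m\le2r+1$, the groups $\CC^r/\Lambda_A$ over $\calU'$ form a holomorphic symplectic manifold $\widehat X$ on which the flows of the $E_\ell$ are complete. The holomorphic map $(E,\psi):X|_{\calU'}\to\widehat X$ pulls its symplectic form back to $\Omega$. The fibers are compact exactly when $m=2r+1$. If $r+2\le m\le2r+1$, a very general fiber has no nonconstant holomorphic function, that is, it is a Cousin group.
\item[(iv)] Let $H(E)$ be any nonconstant rational function. The solution $[B(t)]$ through a very general point is meromorphic on the whole $t$-plane if and only if $m=r+1$. For $g\ge2$ this never happens.
\end{enumerate}
\end{theorem}

The monodromy group of a generic hyperplane section of $v(C)$ is the full symmetric group $S_m$ \cite[Ch.~III, \S1]{ACGH}. The covering $\widetilde\calU\to\calU$ on which the zeroes are ordered is therefore connected, and an analytic identity on it stays true when the zeroes are permuted.

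(i) Suppose that $\sum k_j\cc_j=0$ identically, with integers $k_j$. Subtracting the transposed relation gives $(k_i-k_j)(\cc_i-\cc_j)=0$, so all $k_j$ are equal. Any other integer relation holds only on a proper algebraic subset.

(ii) For $s,s'\in\widetilde\calU$, let $G(s,s')$ be the $2r\times m$ matrix with columns $(\cc_j(s),\overline{\cc_j(s')})$. The rank of $G(s,s)$ is the real dimension in question. The minors are holomorphic in $s$ and antiholomorphic in $s'$, so a minor that vanishes for $s=s'$ vanishes identically. It thus suffices to compute the maximal rank $\rho$ of $G(s,s')$. Clearly $\rho\le\min(m-1,2r)$.

Exchange $P_1$ and $P_2$ in $s$ but not in $s'$. This subtracts from $G$ the product of the column $(\cc_1(s)-\cc_2(s),0)$ and the row $(1,-1,0,\dots,0)$. Such a change raises the rank unless the column lies in the column space of $G$ or the row lies in its row space. So one of these alternatives holds at each point of rank $\rho$.

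Each alternative is the vanishing of certain minors. By connectedness, one of them holds at all points of rank $\rho$. Permuting the zeroes in $s$ and $s'$ simultaneously, we get the same alternative for every pair $i,j$. If it is the one for rows, then $\rho\ge m-1$. If it is the one for columns, the column space contains $\CC^r\oplus0$, because the differences $\cc_i-\cc_j$ span $\CC^r$. It also projects onto the second summand, and so $\rho=2r$.

(iii) By (ii), the vectors $\cc_1,\dots,\cc_{m-1}$ are independent over the reals on $\calU'$. The quotient of $\calU'\times\CC^r$ by the periods is thus a complex manifold, with compact fibers exactly when $m-1=2r$. Since the forms $\cc_j\cdot dE$ are closed, $\sum dE_\ell\wedge d\psi_\ell$ descends to the quotient. The flows are translations along the fibers.

The group $\CC^r/\Lambda_A$ has a nonconstant holomorphic function if and only if some nonzero complex linear form is integral on $\Lambda_A$ \cite[Ch.~1]{AK}. This means that the $r$-dimensional space $\{(\xi\cdot\cc_j)_j\mid\xi\in\CC^r\}$ contains a nonzero integer vector. If it contained a fixed one identically, it would contain all its permutations. These span the hyperplane $\sum_jy_j=0$ in $\CC^m$, which is impossible when $m-1>r$.

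(iv) If $m=r+1$, then (\ref{psi}) and (\ref{linear}) show that the ratios $B(P_j)/B(P_m)$ are exponentials in $t$. By nondegeneracy the $B(P_j)$ are linear coordinates on $W$, and the solution is meromorphic.

Let $m\ge r+2$. If $X_H$ annihilated one ratio $B(P_i)/B(P_j)$ identically, it would annihilate all of them by monodromy. Then $X_H\psi=0$, contrary to (\ref{linear}). Hence none of these ratios is constant along the solution through a generic point.

Suppose that the solution through a very general point is meromorphic, and represent it by an entire function $B(t)$. Let $y_j(t)$ be its value at $P_j$. Then $\sum_j\cc_j\dot y_j/y_j$ is constant. Taking residues and using (i), we see that all $y_j$ vanish to the same order at every $t$. The $m$ functions $y_j/y_1$ are therefore entire and without zeroes. They are linearly dependent, since $m>\dim W$.

Borel's theorem \cite[Ch.~VII]{La} says that among linearly dependent entire functions without zeroes, two have a constant ratio. This is a contradiction. Finally, if $g\ge2$ and $r\ge2$, Clifford's theorem excludes $m\le r+1$, as in Section 5.1. This proves Theorem 4.

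\section{Other examples}

\subsection{Sphere and torus}

Let $C=\PP^1$, and let $W$ consist of the polynomials of degree less than $N$. The choices
\[
 V=\operatorname{span}(\lambda^N,\lambda^{N-2},\dots,1),\qquad\omega=d\lambda,
\]
\[
 V=\operatorname{span}(\lambda^N+1,\lambda^{N-1},\dots,\lambda),\qquad\omega=d\log\lambda
\]
give the open Toda and Ruijsenaars--Toda molecules in the form presented in \cite{Ta}.

For complete linear systems of degree $N\ge3$ on a torus, with $\omega=d\lambda$, Theorems 1 and 2 say that $\Omega$ is symplectic on all of $X$ exactly when $L\not\cong M$. This special case is not new. It can be read from the Frobenius--Stickelberger determinant; compare also the regularity condition in \cite{FMP}.

\subsection{Complete linear systems in higher genus}

Let $g\ge2$, let $\omega\ne0$ be holomorphic, and let $L\not\cong M$ have degree $N\ge2g+1$. Both bundles are very ample and nonspecial, so all four theorems apply. We obtain an integrable system with $N-g$ degrees of freedom on the set $\calR\det D\ne0$. Its very general completed level set is a noncompact Cousin group $\CC^{N-g}/\ZZ^{N-1}$, which replaces the algebraic torus $(\CC^*)^{N-1}$ of the Toda molecule.

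For $g=2$ and $Z_1\ne Z_2$, the degeneracy locus is given by the single bilinear equation
\[
 \eta_1(Z_1)\xi_1(Z_2)\,B(Z_1)A(Z_2)=\eta_1(Z_2)\xi_1(Z_1)\,B(Z_2)A(Z_1).
\]

\subsection{Compact Liouville tori}

Take $g=3$, a holomorphic $\omega\neq0$, and non-isomorphic $L,M$ of degree five, neither of the form $K(P)$. The complete linear systems have no base points, and $r=2$. The map $v$ is birational onto its image because the degree is prime. Since $m=2r+1$, Theorem 4 gives a Lagrangian fibration by compact complex tori of dimension two.

\section{Variants and generalizations}

\subsection{Reduction to the Grassmannian}

Let us return to Takasaki's case, in which $V=W$ and $\omega$ is holomorphic. We assume that $v$ is birational onto its image. Sending $(A,B)$ to its span maps $X$ onto the open set of pencils without base points in the Grassmannian $\mathrm{Gr}(2,V)$.

The fibers of this submersion are connected. Their tangent directions $a=B$ and $b=A$ are null by (\ref{res}). Being closed, $\Omega$ descends to the Grassmannian. By Theorem 1 its generic rank is $2r-2=\dim\mathrm{Gr}(2,V)$, so it is generically symplectic there.

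A generic pencil meets $V_0$ in a line, which defines a dominant rational map
\[
 \mathrm{Gr}(2,V)\dashrightarrow\PP V_0\cong\PP^{r-1}.
\]
Its fibers are images of sets on which $[A]$ is constant, hence Lagrangian. The affine coordinates of $\PP V_0$ therefore form an integrable system. For the nonspecial complete linear systems of \cite{Ta} it has $N-g-1$ degrees of freedom. Poisson structures on Grassmannians attached to curves of genus one are studied in \cite{HP}; we have not compared them with this one.

\subsection{Several pairs}

Let $\omega$ be holomorphic, and write $\Omega(A,B)$ for the form (\ref{Omega}). It is defined and closed for two linear systems of any dimensions. Given primitive nonexceptional pairs $(V_i,W_i)$ and arbitrary constants $k_{ij}$, put
\[
 \Omega_{\mathrm{tot}}=\sum_i\Omega(A_i,B_i)+\sum_{i<j}k_{ij}\,\Omega(A_i,A_j).
\]
Each term of the first sum contains one differential of the coefficients of the $A_i$, and each term of the second contains two. The second sum therefore does not affect the top exterior power. By Theorem 1, $\Omega_{\mathrm{tot}}$ is generically symplectic. It vanishes on the level sets of the $A_i$, so their coefficients again form an integrable system.

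For $g=1$ the coupling terms are sums of Weierstrass $\zeta$ functions, as in (\ref{zeta}). This construction is modelled on the coupling along the edges of a Dynkin diagram in the Feigin--Odesskii bracket on elliptic zastava \cite{FMP}. For $g\ge2$ we leave open an interpretation by moduli of bundles, as well as a Lax representation and quantization.

\begin{thebibliography}{99}
\bibitem{Ta} K.~Takasaki, Integrable systems whose spectral curve is the graph of a function, nlin/0211021.
\end{thebibliography}

\end{document}
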